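\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{ex}[prop]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\lv}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Linear stability of K\"ahler-Einstein metrics on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein-Hilbert action near the invariant K\"ahler-Einstein metric of a flag manifold with $b_2=1$. Schwahn and Semmelmann asked whether the non-symmetric ones are stable (Question \ref{question}). We give a negative answer, with infinitely many unstable orthogonal and symplectic Grassmannians. We also decide the question for all adjoint varieties: those of $SO_7$ and $G_2$ are unstable, and those of $SO_N$ $(N\ge8)$, $F_4$, $E_6$, $E_7$, $E_8$ are strictly stable.
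\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a compact Einstein manifold with ${\rm Ric}=Eg$, $E>0$. Then $g$ is a critical point of the Einstein-Hilbert action $\mathcal S(g)=\int_X{\rm scal}_g\,dV_g$ among metrics of fixed volume. On a trace-free and divergence-free symmetric tensor $h$ (a \emph{tt-tensor}), the second variation is
$$\mathcal S''_g(h,h)=-\frac12\int_X\langle\Delta_Lh-2Eh,h\rangle\,dV_g,$$
where $\Delta_L$ is the Lichnerowicz Laplacian. The metric is \emph{strictly stable} if $\Delta_L>2E$ on tt-tensors. It is \emph{unstable} if $\Delta_L$ has an eigenvalue less than $2E$ on tt-tensors, and the number of such eigenvalues is its \emph{coindex}.

Every flag manifold $G/P$ carries a homogeneous K\"ahler-Einstein metric. Cao, Hamilton and Ilmanen \cite{CHI} observed that a K\"ahler-Einstein Fano manifold with $b_2\ge2$ is unstable. The remaining case is listed as open by Schwahn and Semmelmann \cite[Section 9]{SS}.

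\begin{ques}\label{question}
Let $X$ be a flag manifold with $b_2=1$ which is not a symmetric space. Is its invariant K\"ahler-Einstein metric stable?
\end{ques}

On a symmetric space $\Delta_L$ is a Casimir operator, and the stability problem is solved, see \cite{Ko80,GG,SW,SS}. Among irreducible Hermitian symmetric spaces, the unstable ones are the Lagrangian Grassmannians of rank at least two, which include the quadric $Q^3$. The first non-symmetric stable example with $E>0$ was found by Schwahn, Semmelmann and Weingart \cite{SSW}, and Schwahn \cite{Sch} found many more. All of these are normal homogeneous, whereas the metrics in Question \ref{question} are not. For general homogeneous metrics, the second variation in invariant directions is studied in \cite{La}. The unstable directions found below are orthogonal to all invariant ones.

Denote by $OG(k,N)$ and $IG(k,N)$ the manifolds of isotropic $k$-planes in $\C^N$ for a non-degenerate symmetric and skew form, respectively. Our first result answers Question \ref{question}.

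\begin{theo}\label{unstable}
The invariant K\"ahler-Einstein metric is unstable on each of the following non-symmetric flag manifolds with $b_2=1$:
\begin{enumerate}
\item $OG(k,2k+3)$ for $k\ge2$, with coindex at least $2k+3$;
\item the five-dimensional adjoint variety of $G_2$, with coindex at least $7$;
\item $IG(k,2k+m)$ for even $m\ge2$ and $k\ge\max\{2,m(m-2)\}$, with coindex at least $\binom{2k+m}2-1$.
\end{enumerate}
\end{theo}

The \emph{adjoint variety} of a complex simple group $G$ is the closed orbit in $\mathbb P(\g)$. These varieties are the twistor spaces of the compact quaternion-K\"ahler symmetric spaces. In types $A$ and $C$ they are projective spaces or have $b_2=2$. In all other types they fall under Question \ref{question}, and we obtain a classification.

\begin{theo}\label{adjoint}
Let $X$ be the adjoint variety of a simple group $G$ which is not of type $A$ or $C$. If $G=SO_7$ or $G_2$, its invariant K\"ahler-Einstein metric is unstable. If $G=SO_N$ with $N\ge8$, or $G=F_4,E_6,E_7,E_8$, it is strictly stable.
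\end{theo}

Thus both behaviours occur in infinitely many dimensions. The strictly stable metrics in Theorem \ref{adjoint} are isolated in the moduli space of Einstein metrics and are local maxima of the Yamabe functional (cf. \cite[Chapter 12]{Be}, \cite{BWZ}). We do not decide the stability of the flag manifolds not listed in the two theorems.

In Section 2 we reduce the problem to $(1,1)$-forms and split the Dolbeault complex into finite-dimensional pieces indexed by highest weights. Theorem \ref{unstable} is proved in Section 3 by explicit test forms. Stability needs a bound on all pieces at once. We obtain it in Section 4 from the hyperk\"ahler cone over an adjoint variety. Section 5 contains some examples.

\section{$(1,1)$-forms on flag manifolds}

Throughout, $G$ is a complex simple group with maximal compact subgroup $K$, and $X=G/P$ has complex dimension $n$. Here $P$ is the maximal parabolic subgroup of a simple root $\alpha_0$, with Levi factor $L$. The coefficient of $\alpha_0$ defines a grading of $\g$, which in all our cases has the form
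$$\g=\g_{-2}\oplus\g_{-1}\oplus\lv\oplus\g_1\oplus\g_2.$$
Put $\n=\g_1\oplus\g_2$ and $\g_-=\g_{-1}\oplus\g_{-2}$. At the base point, $T^{1,0}X=\g_-$ and $T^{0,1}X=\n$. The $L$-module $\g_{-1}$ is irreducible with highest weight $-\alpha_0$.

Normalize the invariant form of $\g$ by $(\alpha_0,\alpha_0)=2$, and let $|\cdot|$ be the associated $K$-invariant Hermitian norm. The K\"ahler-Einstein metric is
\begin{equation}\label{metric}
g(Y,\bar Y)=j|Y|^2,\qquad Y\in\g_{-j},
\end{equation}
and its Einstein constant $E$ is the Fano index of $X$ (cf. \cite[Chapter 8]{Be}). We write $\rho$ for half the sum of the positive roots.

\subsection{Reduction to $(1,1)$-forms}
Let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, so that the Hodge Laplacian is $\Delta=2\Box$. The next lemma is a standard consequence of Koiso's formulas \cite{Ko83}.

\begin{lem}\label{criterion}
(1) The coindex of $g$ is at least the number of eigenvalues of $\Box$ on $(1,1)$-forms which lie in $(0,E)$.

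(2) Suppose that there is no non-zero primitive coclosed $(1,1)$-form $\alpha$ with $\Box\alpha=\lambda\alpha$ and $0<\lambda\le E$. Then $g$ is strictly stable.
\end{lem}

\begin{proof}
The operator $\Delta_L$ preserves Hermitian and anti-Hermitian tensors. On the former it corresponds to $2\Box$ on real $(1,1)$-forms, and tt-tensors correspond to primitive coclosed forms. On the latter, $\Delta_L-2E$ corresponds to $2\Box$ on $T^{1,0}X$-valued $(0,1)$-forms \cite[12.92, 12.93]{Be}. This last operator is positive, because $H^1(X,T^{1,0}X)=0$ \cite{Bo}. So a tt-eigentensor with eigenvalue at most $2E$ is Hermitian. Since $b_2=1$, no non-zero primitive $(1,1)$-form is harmonic. This proves (2).

By the Bochner-Kodaira formula, $\Box\ge E$ on $(0,1)$-forms. The same then holds on $(1,0)$-forms and on functions of mean zero. If $\Box\alpha=\lambda\alpha$ with $0<\lambda<E$, the trace of $\alpha$ and $d^*\alpha$ satisfy the same equation, so they vanish. This proves (1).
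\end{proof}

\subsection{Irreducible decomposition of the Dolbeault complex}
For an irreducible representation $V$ with a $K$-invariant Hermitian norm, set
$$C^q(V)={\rm Hom}_L(\g_-\otimes\Lambda^q\n,V).$$
By the Peter-Weyl theorem, the $(1,q)$-forms on $X$ decompose as $\bigoplus_VV^*\otimes C^q(V)$. Up to a factor depending only on $V$, the $L^2$-norm induces on $C^q(V)$ the tensor norm $\|\cdot\|$ defined by \eqref{metric}. Up to sign, $\bar\partial$ induces the operator $\delta$ given on $C^0(V)$ and $C^1(V)$ by
\begin{align}
\delta\psi(Y,Z)={}&Z\psi(Y)-\psi([Z,Y]_-),\label{d0}\\
\delta\varphi(Y,Z_1,Z_2)={}&Z_1\varphi(Y,Z_2)-Z_2\varphi(Y,Z_1)\notag\\
&-\varphi([Z_1,Y]_-,Z_2)+\varphi([Z_2,Y]_-,Z_1)-\varphi(Y,[Z_1,Z_2]).\label{d1}
\end{align}
The subscript denotes projection to $\g_-$. Harmonic forms are $K$-invariant. Hence by Lemma \ref{criterion}, the coindex is at least $\dim V$ if $V$ is non-trivial and some $\varphi\in C^1(V)$ satisfies
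\begin{equation}\label{test}
\|\delta\varphi\|^2+\|\delta^*\varphi\|^2<E\|\varphi\|^2.
\end{equation}

\subsection{Horizontal forms}
We call $\varphi\in C^1(V)$ \emph{horizontal} if it vanishes whenever an argument lies in $\g_{\pm2}$. For such a $\varphi$, put
$$T_\varphi(Y,Z_1,Z_2)=\varphi([Z_2,Y],Z_1)-\varphi([Z_1,Y],Z_2),\qquad Y\in\g_{-2},\ Z_1,Z_2\in\g_1.$$
If $\Lambda$ is the highest weight of $V$, we write $\kappa(V)=\frac12(\Lambda,\Lambda+2\rho)$.

\begin{lem}\label{horizontal}
Let $\varphi$ be horizontal, and let $Z$ run over a $|\cdot|$-orthonormal basis of $\g_2$. Then
$$\|\delta\varphi\|^2+\|\delta^*\varphi\|^2=\kappa(V)\|\varphi\|^2-\frac12\sum_Z\|Z\varphi\|^2+\|T_\varphi\|^2.$$
\end{lem}

\begin{proof}
Let $A$ be the squared norm of the restriction of $\delta\varphi$ to $\g_{-1}\otimes\Lambda^2\g_1$. By \eqref{metric} and \eqref{d1},
$$\|\delta\varphi\|^2=A+\frac12\sum_Z\|Z\varphi\|^2+\|T_\varphi\|^2.$$
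Now give the Lie algebra complex $\Lambda^\bullet\n^*\otimes V$ the norm induced by $|\cdot|$. By Kostant's theorem \cite{Kos}, its Laplacian acts on an irreducible $L$-submodule of highest weight $\mu$ by $\frac12(|\Lambda+\rho|^2-|\mu+\rho|^2)$. If $\varphi\ne0$, the cochains $\varphi(Y,\cdot)$, $Y\in\g_{-1}$, form such a submodule with $\mu=-\alpha_0$. As $|\rho-\alpha_0|=|\rho|$, the scalar is $\kappa(V)$. By \eqref{d0}, $\delta^*\varphi$ vanishes on $\g_{-2}$, and its value at $Y\in\g_{-1}$ is the codifferential of $\varphi(Y,\cdot)$ in Kostant's complex. Summing over an orthonormal basis of $\g_{-1}$, we get
$$A+\sum_Z\|Z\varphi\|^2+\|\delta^*\varphi\|^2=\kappa(V)\|\varphi\|^2.$$
The lemma follows by subtraction.
\end{proof}

\section{Computation of unstable directions}

Write $\C^N=\C^k\oplus\C^m\oplus\C^k$, with the bilinear form
$$\Omega=\begin{pmatrix}0&0&I\\0&J&0\\ \epsilon I&0&0\end{pmatrix}.$$
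In the orthogonal case $\epsilon=1$ and $J=I$. In the symplectic case $\epsilon=-1$, and $J$ is real, skew and orthogonal. The invariant form is $(x,y)=\frac12\tr(xy)$. Elements of $\g_-$ and $\n$ are
$$Y=\begin{pmatrix}0&0&0\\a&0&0\\b&-a^tJ&0\end{pmatrix},\qquad
Z=\begin{pmatrix}0&z&c\\0&0&z'\\0&0&0\end{pmatrix},\qquad z'=-J^{-1}z^t,$$
with $b^t=-\epsilon b$ and $c^t=-\epsilon c$. In terms of Hilbert-Schmidt norms of the blocks,
$$g(Y,\bar Y)=|a|^2+|b|^2,\qquad g(Z,\bar Z)=|z|^2+|c|^2,\qquad E=k+m-\epsilon.$$
Writing $Y=(a,b)$ and $Z=(z,c)$, we have
\begin{equation}\label{brackets}
[Z,Y]_-=(z'b,0),\qquad[Z_1,Z_2]=(0,z_1z_2'-z_2z_1').
\end{equation}

\subsection{The orthogonal series and $G_2$}

\begin{prop}\label{orth}
(1) For $X=OG(k,2k+3)$ and $V=\C^{2k+3}$, there is a non-zero $\varphi\in C^1(V)$ with $\|\delta\varphi\|^2+\|\delta^*\varphi\|^2=(k+1)\|\varphi\|^2$.

(2) For the adjoint variety of $G_2$ and $V=\C^7$, there is a non-zero $\varphi\in C^1(V)$ with $\|\delta\varphi\|^2+\|\delta^*\varphi\|^2=2\|\varphi\|^2$.
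\end{prop}

\begin{proof}
(1) Here $m=3$ and $L=GL_k\times SO_3$. Identify skew $3\times3$ matrices with the middle summand $\C^3\subset V$, and define
$$\varphi(Y,Z)=az-(az)^t.$$
This is $L$-equivariant and horizontal, and $\g_2$ annihilates its values. For $Y=(0,b)$, by \eqref{brackets} and $b^t=-b$,
$$\varphi([Z_1,Y],Z_2)=-z_1^tbz_2-z_2^tbz_1.$$
This is symmetric in $Z_1,Z_2$, so $T_\varphi=0$. Since $\kappa(V)=\frac12(N-1)=k+1$, Lemma \ref{horizontal} gives the claim.

(2) The root $\alpha_0$ is long, $[\lv,\lv]=\mathfrak{sl}_2$, $\g_1=S^3\C^2$ and $\dim\g_2=1$. The grading of $V$ is $V_{-1}\oplus V_0\oplus V_1$ with $V_0=S^2\C^2$. In particular $\g_2V_0=0$. Let $\pi$ be the projection of $S^2\g_1=S^6\C^2\oplus S^2\C^2$ onto $V_0$. Choose $Z_0\in\g_2$ and $Y_0\in\g_{-2}$ such that $[Z_0,Y_0]$ is the grading element, and define a horizontal $\varphi$ by
$$\varphi(Y,Z)=\pi([Z_0,Y]\cdot Z),\qquad Y\in\g_{-1},\ Z\in\g_1.$$
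For $Z_1\in\g_1$ we have $[Z_0,[Z_1,Y_0]]=-Z_1$. Thus $\varphi([Z_1,Y_0],Z_2)=-\pi(Z_1\cdot Z_2)$ is symmetric, and $T_\varphi=0$. Finally $(\Lambda,\Lambda)=\frac23$ and $(\Lambda,\rho)=\frac53$, so $\kappa(V)=2$.
\end{proof}

\subsection{The symplectic series}
Let $\epsilon=-1$ and $k,m\ge2$. We use the irreducible representation
$$V=\{A\in\mathfrak{sl}_N\,|\,A^t\Omega=\Omega A\}\cong\Lambda^2_0\C^N,$$
with squared norm $\frac12\tr(AA^*)$. The test form is no longer horizontal.

\begin{prop}\label{sympl}
There is a $\varphi'\in C^1(V)$ with $\delta^*\varphi'=0$, $\|\delta\varphi'\|^2=(k^2-1)Q$ and $\|\varphi'\|^2=(k^2-1)D$, where
\begin{equation}\label{QD}
Q=m\Big(m+\frac k2+\frac1k\Big)+\frac{(m+k)(k+2)}4,\qquad D=m+\frac{k+2}4-\frac{m(k^2-1)}{Nk}.
\end{equation}
\end{prop}

\begin{proof}
For $u\in\mathfrak{sl}_k$ put $\iota(u)={\rm diag}(u,0,u^t)\in V$. Denote the trace-free part of a $k\times k$ matrix by a superscript $0$, and define
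$$\varphi(Y,Z)=\iota\big((za+cb)^0\big).$$
In the sums below, $a$ and $z$ run over matrix units, while $b$ and $c$ run over an orthonormal basis of symmetric matrices. Thus
\begin{equation}\label{symsum}
\sum_cc_{ij}\bar c_{pq}=\tfrac12(\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}).
\end{equation}
We have $\|\varphi\|^2=H_1+H_2$, where
\begin{align*}
H_1&=\sum|(za)^0|^2=m(k^2-1),\\
H_2&=\sum|(cb)^0|^2=\frac{k(k+1)^2}4-\frac{k+1}2=\frac{(k^2-1)(k+2)}4.
\end{align*}

First we compute $\|\delta\varphi\|^2$. By \eqref{brackets}, the last three terms of \eqref{d1} cancel. The squared norm of $[Z,\iota(u)]$ in $V$ is $|uz|^2+\frac12|cu^t-uc|^2$. For trace-free $u$, \eqref{symsum} gives
$$\sum_z|uz|^2=m|u|^2,\qquad\frac12\sum_c|cu^t-uc|^2=\frac k2|u|^2.$$
Only four kinds of arguments contribute to $\|\delta\varphi\|^2$. The arguments $(a,z,c)$ and $(b,z,c)$ contribute $\frac k2H_1$ and $mH_2$, respectively. For the arguments $(b,c_1,c_2)$ and $u=(c_2b)^0$, the matrix
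$$c_1u^t-uc_1=c_1bc_2-c_2bc_1$$
is already skew in $c_1,c_2$. So these arguments contribute $2\cdot\frac k2H_2$. The arguments $(a,z_1,z_2)$ contribute
$$mH_1-\sum_{a,z_1,z_2}\big\langle(z_2a)^0z_1,(z_1a)^0z_2\big\rangle.$$
Counting matrix units, we find
$$\sum\langle z_2az_1,z_1az_2\rangle=\sum\langle\tr(z_2a)z_1,\tr(z_1a)z_2\rangle=km,\qquad
\sum\langle z_2az_1,\tr(z_1a)z_2\rangle=k^2m.$$
So the sum to be subtracted is $km-2km+\frac mk=-\frac1kH_1$. Altogether,
$$\|\delta\varphi\|^2=\Big(m+\frac k2+\frac1k\Big)H_1+(m+k)H_2=(k^2-1)Q.$$

Next we remove the exact part of $\varphi$. The graded piece $V_{-1}$ is isomorphic to $\g_{-1}$. The piece $V_{-2}$ consists of skew matrices, so it is not isomorphic to $\g_{-2}$. Hence $C^0(V)$ is one-dimensional. It is spanned by
$$\psi(Y)=\frac mN[Y,v],\qquad v={\rm diag}\Big(I,-\frac{2k}mI,I\Big),$$
and $\|\psi\|^2=km$. The vector $v$ spans $V^L$ and has squared norm $\frac{kN}m$. So it represents eigenfunctions $f$ of $\Box$, and $\frac Nm\psi$ represents $\partial f$. The eigenvalue is $(\frac Nm)^2km/\frac{kN}m=N$. As $\Box$ commutes with $\partial$, we get $\|\delta\psi\|^2=Nkm$.

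By \eqref{d0}, $\delta\psi$ vanishes on $\g_{-2}\otimes\g_2$, and on $\g_{-1}\otimes\g_1$ its upper left block is $za$. Thus $\langle\varphi,\delta\psi\rangle=H_1$. The component $\varphi'$ of $\varphi$ orthogonal to $\delta\psi$ satisfies $\delta^*\varphi'=0$, $\delta\varphi'=\delta\varphi$ and
\[\|\varphi'\|^2=H_1+H_2-\frac{H_1^2}{Nkm}=(k^2-1)D.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{unstable}}

\begin{proof}[Proof of Theorem \ref{unstable}]
In cases (1) and (2) we have $E=k+2$ and $E=3$, respectively. So \eqref{test} holds by Proposition \ref{orth}.

In case (3), $E=k+m+1=\frac12(N+m+2)$. Using \eqref{QD} and $\frac{k^2-1}{Nk}<\frac12$, we obtain
$$ED-Q=m-\frac m{2k}+\frac{k+2}4-\frac{m(m+2)(k^2-1)}{2Nk}>\frac14\Big(k-m(m-2)+2-\frac{2m}k\Big).$$
The hypothesis implies $k\ge m$, so the right-hand side is non-negative. Thus \eqref{test} holds by Proposition \ref{sympl}. In each case the coindex is at least $\dim V$.
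\end{proof}

\section{Adjoint varieties case}

In this section $X$ is the adjoint variety of $SO_N$ $(N\ge8)$, $F_4$, $E_6$, $E_7$ or $E_8$. Then $\alpha_0$ is long, $\g_2$ is the root space of the highest root $\theta$, and
$$E=(\rho,\theta)=\frac{n+1}2,\qquad n\ge9.$$
The even part of $\g$ is $\mathfrak{sl}_2(\theta)\oplus\lv'$, where $\lv'=[\lv,\lv]$. Each simple factor of $\lv'$ contains a long root. Every weight can be written as $\mu=j\theta+\tau$ with $\tau\perp\theta$, and
\begin{equation}\label{weight}
\tfrac12(\mu,\mu+2\rho)=j^2+jE+\tfrac12(\tau,\tau+2\rho'),
\end{equation}
where $2\rho'$ is the sum of the positive roots of $\lv'$. If $\tau\ne0$ is dominant for $\lv'$, it pairs to at least $1$ with the highest root of some simple factor. Hence
\begin{equation}\label{tau}
(\tau,\tau+2\rho')>1.
\end{equation}

We recall the following facts from \cite[Chapter 13]{BG}. There are $K$-equivariant Riemannian submersions with totally geodesic fibres
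$$\Sigma\longrightarrow(X,\tfrac14g)\longrightarrow M.$$
Here $M$ is the irreducible symmetric space defined by the even part of $\g$, with Einstein constant $2n+6$. The fibre of $X\to M$ is tangent to $\g_{\pm2}$. The manifold $\Sigma$ is $3$-Sasakian, that is, the metric cone $\mathcal C$ over it has a hyperk\"ahler structure $I_1,I_2,I_3$. Put $R=r\partial_r$ and $\xi_i=I_iR$, so that
$$\nabla R={\rm id},\qquad\nabla\xi_i=I_i.$$
The $\xi_i$ generate an isometric action of $SU(2)$ which rotates $I_1,I_2,I_3$, and $[\xi_1,\xi_2]=\pm2\xi_3$ cyclically. The quotient of $\Sigma$ by this action is $M$. The quotient by the flow of $\xi_1$ is $X$, and $\mathcal C\to X$ is $I_1$-holomorphic.

\begin{lem}\label{wolf}
Every non-zero eigenvalue of the Laplacian on functions on $M$ is greater than $4n+16$.
\end{lem}

\begin{proof}
The eigenvalues are $8\kappa(V)$, where $V$ has a vector $v\ne0$ annihilated by the even part of $\g$. Indeed, by Kostant's formula in degree $0$, the pull-back to $(X,g)$ has $\Box$-eigenvalue $\kappa(V)$. We must show that $\kappa(V)>E+\frac32$ if $V$ is non-trivial.

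Write $\Lambda=j\theta+\tau$, where $2j$ is a positive integer. If $j\ge\frac32$, or if $j=1$ and $\tau\ne0$, the bound follows from \eqref{weight} and \eqref{tau}. The case $\Lambda=\theta$ does not occur, since the even part of $\g$ is semisimple and acts on $\g_{\pm1}$ without fixed vectors. Suppose that $j=\frac12$. Then $V_1$ is the top graded piece of $V$, so it is $L$-irreducible. Also $\g_1v\ne0$, as otherwise $v$ would be a highest weight vector of weight $0$. Thus $V_1\cong\g_1$, and $\Lambda$ is conjugate to the long root $\alpha_0$. Being dominant, it equals $\theta$, a contradiction.
\end{proof}

The next proposition is the main step. Its proof uses growth rates of harmonic tensors on Ricci-flat cones, as in \cite{CT,HS}, together with the $SU(2)$-action. That action was used for eigenvalue estimates on functions in \cite{NS}.

\begin{prop}\label{key}
Let $\alpha$ be a real primitive coclosed $(1,1)$-form on $(X,g)$ with $\Box\alpha=\lambda\alpha$ and $0<\lambda\le E$. Then $\alpha(\xi,\cdot)=0$ for every vector $\xi$ tangent to a fibre of $X\to M$.
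\end{prop}

\begin{proof}
We use two formulas on the cone $\mathcal C$, which has real dimension $2n+2$. If $\beta$ is a coclosed $q$-form on $\Sigma$, then
\begin{equation}\label{cone}
\Delta(r^e\beta)=r^{e-2}\big(\Delta_\Sigma-e(e+2n-2q)\big)\beta.
\end{equation}
Say that a tensor $s$ on $\mathcal C$ has \emph{rate} $\gamma$ if $\nabla_Rs=\gamma s$. If also $\nabla^*\nabla s=0$, integrating the Laplacian of $|s|^2$ over $\Sigma$ gives
\begin{equation}\label{rate}
\int_\Sigma|\nabla^Ts|^2=\gamma(\gamma+2n)\int_\Sigma|s|^2,
\end{equation}
where $\nabla^T$ is the derivative in directions tangent to $\Sigma$.

By the K\"ahler identities, $d\alpha$ is primitive. The codifferential commutes with pull-back to $\Sigma$ on primitive forms. So the pull-back of $\alpha$ is coclosed, with eigenvalue $8\lambda\le4n+4$. Choose $\gamma>-2$ with $(\gamma+2)(\gamma+2n-2)=8\lambda$. Then
\begin{equation}\label{gamma}
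\gamma(\gamma+2n)=8\lambda-4n+4\le8,\qquad-2<\gamma<1.
\end{equation}
By \eqref{cone}, $r^{\gamma+2}\alpha$ is harmonic on $\mathcal C$. Define symmetric tensors
$$s=r^{\gamma+2}\alpha(\cdot,I_1\cdot),\qquad h=\frac14\Big(s+\sum_{i=1}^3s(I_i\cdot,I_i\cdot)\Big)=\frac12\big(s+s(I_2\cdot,I_2\cdot)\big).$$
They are trace-free, have rate $\gamma$, and are invariant under the flow of $\xi_1$. Since $\Delta_L$ commutes with parallel bundle maps, $\Delta_Lh=0$. The $2$-form $h(I_2\cdot,\cdot)$ has type $(2,0)+(0,2)$ for $I_1$. On such forms $\Delta=\nabla^*\nabla$, because $\mathcal C$ is Ricci-flat and K\"ahler. Hence $\nabla^*\nabla h=0$. We prove in three steps that $h=0$.

\emph{Step 1: $h$ is $SU(2)$-invariant.} The group $SU(2)$ acts on the finite-dimensional space of symmetric tensors of rate $\gamma$ which are Hermitian for all $I_i$ and are annihilated by $\nabla^*\nabla$. On this space $\mathcal L_{\xi_i}=\nabla_{\xi_i}$. As $\mathcal L_{\xi_1}h=0$, the isotypic components $h_j$ of $h$ have integer spin $j$. They satisfy
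$$\sum_i\int_\Sigma|\nabla_{\xi_i}h_j|^2=4j(j+1)\int_\Sigma|h_j|^2.$$
Let $j\ge1$. By \eqref{rate} and \eqref{gamma}, $h_j$ is parallel along the distribution $\mathcal H\subset T\Sigma$ orthogonal to $\xi_1,\xi_2,\xi_3$. For a local orthonormal frame $e_a$ of $\mathcal H$, this gives
$$\sum_a\nabla_{[e_a,I_ie_a]}h_j=-\sum_a{\rm Rm}(e_a,I_ie_a)h_j=0.$$
The last equality holds because $\mathcal C$ is Ricci-flat and its curvature annihilates $R,\xi_1,\xi_2,\xi_3$. The component of $[e_a,I_ie_a]$ orthogonal to $\mathcal H$ is $-2\xi_i$. So $\nabla_{\xi_i}h_j=0$ for all $i$, and $h_j=0$.

\emph{Step 2: $h(R,\cdot)=0$.} On a Ricci-flat manifold the divergence commutes with $\Delta_L$. So $\dv h$ is a $1$-form of rate $\gamma-1\in(-3,0)$ which is annihilated by $\nabla^*\nabla$. It vanishes by \eqref{rate}. Put $\eta=h(R,\cdot)$ and $f=\eta(R)$. From $\nabla R={\rm id}$ we get
$$\nabla^*\nabla\eta=-2\dv h=0,\qquad\dv\eta=\tr h=0,\qquad\Delta f=-2\dv\eta=0.$$
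By Step 1, $f=r^{\gamma+2}f_M$ for a function $f_M$ on $M$. By \eqref{cone}, $\Delta f_M=\nu f_M$, where
$$0<\nu=(\gamma+2)(\gamma+2n+2)=\gamma(\gamma+2n)+4\gamma+4n+4<4n+16.$$
Lemma \ref{wolf} implies $f=0$.

Now $\eta$ is $SU(2)$-invariant and annihilates $R,\xi_1,\xi_2,\xi_3$. So $\eta=r^{\gamma+2}\eta_M$ for a coclosed $1$-form $\eta_M$ on $M$. By \eqref{cone} and \eqref{gamma},
$$\int_M|d\eta_M|^2=(\gamma+2)(\gamma+2n)\int_M|\eta_M|^2\le(4n+10)\int_M|\eta_M|^2.$$
On coclosed $1$-forms of a compact Einstein manifold, the Hodge Laplacian is at least twice the Einstein constant. For $M$ this bound is $4n+12$. Thus $\eta=0$.

\emph{Step 3: $h=0$.} By Steps 1 and 2, $h$ annihilates $R,\xi_1,\xi_2,\xi_3$, and along $\Sigma$ it is the pull-back of a trace-free tensor $h_M$ on $M$. For $x,y\in\mathcal H$,
$$(\nabla_xh)(R,y)=-h(x,y),\qquad(\nabla_xh)(\xi_i,y)=-h(I_ix,y).$$
Counting both slots of $h$, these components contribute $8|h|^2$ to $|\nabla^Th|^2$. The components with all arguments in $\mathcal H$ contribute $|\nabla h_M|^2$. By \eqref{rate} and \eqref{gamma}, $h_M$ is parallel. Since $M$ is irreducible and $h_M$ is trace-free, $h=0$.

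We have shown that $s(I_2\cdot,I_2\cdot)=-s$. As $s$ annihilates $R$ and $\xi_1$, it annihilates $\xi_2$ and $\xi_3$. These two vectors project to a basis of the tangent space of the fibre of $X\to M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
The adjoint variety of $SO_7$ is $OG(2,7)$, so the two unstable cases are contained in Theorem \ref{unstable}. Let $G$ be one of the other groups, and suppose that $g$ is not strictly stable. By Lemma \ref{criterion} and Proposition \ref{key}, there are a representation $V$ and a horizontal $0\ne\varphi\in C^1(V)$ which represents primitive eigenforms with eigenvalue $\lambda\le E$.

The module $\g_{-1}\otimes\g_1$ has exactly one trivial summand, and $\varphi$ vanishes on it by primitivity. So the image of $\varphi$ is an $\lv'$-submodule of $V_0$ with no trivial summand. In particular, $V$ is non-trivial and its weights lie in the root lattice.

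Decompose $V$ under $\mathfrak{sl}_2(\theta)\oplus\lv'$. Let $j$ be the largest $\mathfrak{sl}_2(\theta)$-spin in which $\varphi$ has a non-zero component. It is an integer, and a unit vector $Z\in\g_2$ satisfies $\|Z\varphi\|^2\le j(j+1)\|\varphi\|^2$. By Lemma \ref{horizontal},
\begin{equation}\label{last}
\lambda\ge\kappa(V)-\tfrac12j(j+1).
\end{equation}

\emph{Case 1: $j\ge1$.} The module $V$ has a weight $\mu=j\theta+\tau$ with $\tau\ne0$ dominant for $\lv'$. Every weight of $V$ satisfies $|\mu+\rho|\le|\Lambda+\rho|$. So $\kappa(V)>j^2+jE$ by \eqref{weight}, and \eqref{last} gives $\lambda>E$. This is a contradiction.

\emph{Case 2: $j=0$.} Then $\kappa(V)\le E$, and \eqref{weight} applied to $\Lambda$ forces $(\Lambda,\theta)=1$. For our groups, the only such dominant weights in the root lattice give the vector representation of $SO_N$ with $N$ odd and the $26$-dimensional representation of $F_4$.

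For $SO_N$, put $m=N-4\ge5$. Then $V_0=\C^m$ and $\g_{\pm1}=\C^2\otimes\C^m$. The irreducible $\mathfrak{so}_m$-summands of $\g_{-1}\otimes\g_1$ are $\C$, $\Lambda^2\C^m$ and $S^2_0\C^m$, and none of them has dimension $m$. For $F_4$ we have $\lv'=\mathfrak{sp}_6$. The modules $V_0$ and $\g_{\pm1}$ are irreducible, with the fundamental weights $\varpi_2$ and $\varpi_3$ as highest weights. The summands of $\g_{-1}\otimes\g_1$ have highest weights $0,2\varpi_1,2\varpi_2,2\varpi_3$. In both cases $\varphi=0$, again a contradiction.
\end{proof}

\section{Examples}

The first two examples show that the test forms of Section 3 reproduce the known values on symmetric spaces.

\begin{ex}
For $k=1$, Proposition \ref{orth} concerns $OG(1,5)=Q^3$, with $E=3$. It gives the quotient $2$, which corresponds to $\Delta_L=\frac23\cdot2E$. This is the eigenvalue of Gasqui and Goldschmidt \cite{GG} used in \cite{CHI}.
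\end{ex}

\begin{ex}
For $m=0$, the manifold $IG(k,2k)$ is the Lagrangian Grassmannian, with $E=k+1$. There is no exact part to remove, and \eqref{QD} gives $Q/D=k$. This recovers Koiso's instability result \cite{Ko80}.
\end{ex}

\begin{ex}
The manifold $IG(2,6)$ is a smooth hyperplane section of $Gr(2,6)$. Here $k=m=2$, $Q=11$ and $D=\frac52$, so $Q/D=\frac{22}5<5=E$. Its coindex is at least $14$. More generally, $IG(k,2k+2)$ is unstable for every $k\ge2$, and $IG(k,2k+4)$ is unstable for every $k\ge8$.
\end{ex}

\end{document}
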